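# One Lemma, Used Twice: A Short Proof of the Chen–Feldman–Karbasi Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Feldman and Karbasi proved that Residual Random Greedy is a $(1+1/\gamma)^{-2}$-approximation for maximizing a non-negative monotone $\gamma$-weakly submodular function over a matroid. We derive this from one telescoping sum, which loses a factor $\gamma/(1+\gamma)$. We apply it once to the algorithm and once to the surviving part of the optimum, which, read backwards in time, is itself a run of the algorithm. The argument gives the exact constant at every rank. A separate final section shows that the same lemma also improves the constant.

## 1. The theorem

Let $\mathcal M$ be a matroid of rank $k$ on a finite set $N$. We write $\mathcal M/S$ for contraction and $\mathcal M|S$ for restriction. Let $f:2^N\to\mathbb R_{\ge0}$ be monotone, and put $f(u\mid A)=f(A+u)-f(A)$. For some $\gamma\in(0,1]$, assume that

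$$
\sum_{u\in B\setminus A} f(u\mid A)\ \ge\ \gamma\,\bigl(f(B)-f(A)\bigr)
\qquad\text{whenever $A\subseteq B$ and $B$ is independent.}
\tag{W}
$$

Every $\gamma$-weakly submodular function [6] satisfies (W). Condition (W) is the *restricted* weak submodularity of [5], the weakest hypothesis under which the theorem is stated there.

**Residual Random Greedy (RRG)** [3]. Start with $S_0=\varnothing$. For $i=0,\dots,k-1$:

1. Choose a base $M_i$ of $\mathcal M/S_i$ maximizing $\sum_{u\in M_i}f(u\mid S_i)$, breaking ties arbitrarily.
2. Draw $u_i$ uniformly from $M_i$ and set $S_{i+1}=S_i+u_i$.

Here $|M_i|=k-i$, and the output $S_k$ is a base. Let $O$ be an independent set maximizing $f$. By monotonicity we may take $O$ to be a base.

**Theorem 1** (Chen, Feldman and Karbasi [5]).

$$\mathbb E f(S_k)\ \ge\ \Bigl(\frac{\gamma}{1+\gamma}\Bigr)^{2} f(O).$$

### Previous work

To my knowledge, the original proof is the only previous proof of Theorem 1, and its ratio is the best previously known for RRG for general $\gamma$. Later work covers other hypotheses or other algorithms.

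- For submodular functions, RRG has ratio at least $1/2$; see [2].
- Thiery and Ward [11] give a short proof that RRG has ratio $\gamma/(\gamma+\beta)$, where $\beta$ is an additional *upper* submodularity ratio. They also show that $\beta$ can be of order $k^{1-\gamma}$, so their bound does not imply Theorem 1.
- Fu, Qiao, Tao, Wan and Zhang [10] obtain the best known ratio for the problem, arbitrarily close to $1-(\gamma/(2-\gamma))^{\gamma^2/(2(1-\gamma))}$. They use a different algorithm, based on a Poisson process and the multilinear extension.
- Feldman and Ward [8] show that deterministic greedy has no constant ratio when $\gamma<1$. Zhang, Fu, Chen, Qian and Tao [12] show that its ratio is then $\Theta_\gamma(k^{-1/2})$.

### What is new

We keep two known ingredients and prove both below: the exchange coupling of [3, 5], and the one-step inequality (1) of [5]. The idea of rebuilding the optimum in random order also appears in [5], following [7].

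The new step is the Averaging Lemma, together with the observation that it applies to both sides of the coupling. This replaces all of the following parts of the original proof (numbered as in the arXiv version of [5]):

- the backward induction, with harmonic sums, exponentials and an integral, that bounds the surviving optimum at each time (Lemma 2.3);
- the forward induction, with a case distinction and a second integral, that gives the ratio up to an error $O(1/k)$ (Corollary 2.5 and Theorem 2.6);
- the padding argument with dummy elements that removes this error (Appendix A).

The saving comes from leaving the factor $k-i$ on the left of (1) and summing. No recurrence then has to be solved.

## 2. The proof

Put $\alpha=\gamma/(1+\gamma)$.

**Averaging Lemma.** *Run RRG on any instance as in Section 1, and let $B_0,\dots,B_k$ be random bases with $S_i\subseteq B_i$. Then*

$$\sum_{i=0}^k \mathbb E f(S_i)\ \ge\ \alpha\sum_{i=0}^k \mathbb E f(B_i).$$

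*Proof.* Let $a_i=\mathbb E f(S_i)$. For $i<k$, the set $B_i\setminus S_i$ is a candidate for $M_i$. Hence, by (W),

$$
(k-i)(a_{i+1}-a_i)
=\mathbb E\sum_{u\in M_i}f(u\mid S_i)
\ \ge\ \mathbb E\sum_{u\in B_i\setminus S_i}f(u\mid S_i)
\ \ge\ \gamma\bigl(\mathbb E f(B_i)-a_i\bigr).
\tag{1}
$$

Sum over $i<k$. The left sides add up to $a_1+\dots+a_k-ka_0$, which is at most $\sum_{i=0}^k a_i$. On the right we may include the term $i=k$, which is zero because $B_k=S_k$. Rearranging gives $(1+\gamma)\sum_{i=0}^k a_i\ge\gamma\sum_{i=0}^k\mathbb E f(B_i)$. ∎

We also use Brualdi's classical exchange property. Its standard proof is included for completeness.

**Exchange property** [1]. *For any bases $M,T$ of a matroid there is a bijection $\pi:M\to T$ such that $T-\pi(u)+u$ is a base for every $u\in M$.*

*Proof.* For $u\in M$, let $C_u$ be the minimal subset of $T$ that spans $u$. Then $T-t+u$ is a base for every $t\in C_u$. Any $X\subseteq M$ is independent and is spanned by $\bigcup_{u\in X}C_u$, so this union has at least $|X|$ elements. By Hall's marriage theorem [4], the sets $C_u$ have distinct representatives $\pi(u)$. ∎

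**Proof of Theorem 1.** Alongside the algorithm we maintain a base $O_i\subseteq O$ of $\mathcal M/S_i$, starting from $O_0=O$. Before $u_i$ is drawn, fix an exchange bijection $\pi_i:M_i\to O_i$ in $\mathcal M/S_i$. Then $O_{i+1}=O_i-\pi_i(u_i)$ is a base of $\mathcal M/S_{i+1}$.

Given the past, $\pi_i(u_i)$ is uniform in $O_i$, so the elements of $O$ are deleted in uniformly random order. The reversed chain $O_k\subset\dots\subset O_0$ therefore inserts them in uniformly random order. This is exactly a run of RRG on $\mathcal M|O$, whose only base is $O$.

Apply the Averaging Lemma to the original run with the bases $S_i\cup O_i$, and to the reversed chain with all bases equal to $O$:

$$
\begin{aligned}
(k+1)\,\mathbb E f(S_k)
&\ \ge\ \sum_{i=0}^k\mathbb E f(S_i) &&\text{(monotonicity)}\\
&\ \ge\ \alpha\sum_{i=0}^k\mathbb E f(S_i\cup O_i) &&\text{(the lemma on $\mathcal M$)}\\
&\ \ge\ \alpha\sum_{i=0}^k\mathbb E f(O_i) &&\text{(monotonicity)}\\
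&\ \ge\ \alpha^2\,(k+1)\,f(O) &&\text{(the lemma on $\mathcal M|O$).}
\end{aligned}
$$

Divide by $k+1$. ∎

This completes the proof at full strength: it holds for every rank and every tie-breaking rule, needs only the restricted hypothesis (W), and does not assume $f(\varnothing)=0$. Omitting the first inequality shows that the guarantee holds even if RRG is stopped at an independent, uniformly random time in $\{0,\dots,k\}$.

## 3. Supplement: a better constant from the same lemma

This section is not needed for Theorem 1. It shows that the constant there is not tight. To my knowledge, the following bound is new.

**Theorem 2.** *Let $m\ge1$ be an integer and $P=\prod_{j=1}^m(1+\gamma/j)$. Under the hypotheses of Theorem 1,*

$$\mathbb E f(S_k)\ \ge\ \frac{\gamma(P-1)}{\gamma P+m}\,f(O).$$

For $m=1$ the ratio is $\gamma^2/(1+\gamma+\gamma^2)$, which exceeds $\gamma^2/(1+\gamma)^2$ for every $\gamma$. For fixed $m$, the ratio tends to $m/(2m+1)$ as $\gamma\to1$. So for every $\varepsilon>0$, RRG has ratio at least $1/2-\varepsilon$ at all ranks once $\gamma$ is close enough to $1$. The corresponding conclusion in [11] also requires $\beta\to1$.

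We track the value of $S_i\cup O_i$, as in [2, 11], but first smooth it by random deletion, in the spirit of the potentials of Filmus and Ward [9].

*Proof.* For disjoint sets $S,T$, arrange the elements of $T$ and $j$ extra markers in uniformly random order. Let $X_j$ be the set of elements that precede every marker, so that $X_0=T$. Define

$$\Phi(S,T)=\mathbb E f\bigl(S\cup(T\setminus X_m)\bigr).$$

**Step 1: smoothing loses little.** We claim that if $B=S\cup T$ is independent, then

$$
f(B)-\Phi(S,T)\ \le\ \frac{f(B)-f(S)}{P}.
\tag{2}
$$

Let $D_j=\mathbb E[f(B)-f(B\setminus X_j)]$. Then (2) says $D_m\le D_0/P$, so it suffices to prove $D_{j-1}\ge(1+\gamma/j)D_j$ for $j\ge1$.

In the arrangement with $j$ markers, let $Y$ be the set of elements preceding the second marker, with $Y=T$ if $j=1$. Given $Y$, its elements and the first marker appear in uniformly random order. Thus $Y\setminus X_j$ is distributed as the state of RRG on $\mathcal M|Y$ at a uniformly random time in $\{0,\dots,|Y|\}$.

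On subsets $R\subseteq Y$, the function $g(R)=f((B\setminus Y)\cup R)-f(B\setminus Y)$ is non-negative and monotone, and satisfies (W). The Averaging Lemma gives $\mathbb E[g(Y\setminus X_j)\mid Y]\ge\alpha g(Y)$. Consequently,

$$
D_j=\mathbb E\bigl[g(Y)-g(Y\setminus X_j)\bigr]\ \le\ \frac{\mathbb E[f(B)-f(B\setminus Y)]}{1+\gamma}.
$$

Erasing a uniformly random marker leaves a uniform arrangement with $j-1$ markers. The set preceding every marker becomes $Y$ with probability $1/j$, and otherwise remains $X_j$. Hence

$$
D_{j-1}=\Bigl(1-\frac1j\Bigr)D_j+\frac1j\,\mathbb E[f(B)-f(B\setminus Y)]\ \ge\ \Bigl(1+\frac\gamma j\Bigr)D_j,
$$

which proves (2).

**Step 2: the algorithm's gain pays for the loss in $\Phi$.** Conditioning on the first item of the arrangement gives

$$(|T|+m)\,\Phi(S,T)=m\,f(S\cup T)+\sum_{o\in T}\Phi(S,T-o).$$

For independent $S\cup T$, rearranging and using (2) yields

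$$
\sum_{o\in T}\bigl[\Phi(S,T)-\Phi(S,T-o)\bigr]
=m\bigl[f(S\cup T)-\Phi(S,T)\bigr]
\ \le\ \frac mP\bigl[f(S\cup T)-f(S)\bigr].
\tag{3}
$$

Take $O_i$ and $a_i$ from Section 2, and put $\phi_i=\mathbb E\,\Phi(S_i,O_i)$. The function $\Phi$ is monotone in its first argument, and $O_{i+1}$ arises from $O_i$ by deleting a uniformly random element. So (3), followed by (1) with $B_i=S_i\cup O_i$, gives

$$
\phi_i-\phi_{i+1}
\ \le\ \frac mP\cdot\frac{\mathbb E f(S_i\cup O_i)-a_i}{k-i}
\ \le\ \frac{m}{\gamma P}\,(a_{i+1}-a_i).
$$

Sum over $i<k$. We have $\phi_k=a_k$ and $a_0\ge0$, and (2) gives $\phi_0\ge(1-1/P)f(O)$. Therefore

$$\Bigl(1-\frac1P\Bigr)f(O)\ \le\ \Bigl(1+\frac{m}{\gamma P}\Bigr)a_k,$$

which is the stated bound. ∎
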